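\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\A{\mathcal{A}}
\def\I{\mathbf{I}}
\def\asc{\mathrm{asc}}
\def\ul{\underline}

\begin{document}

\title[Growth of vincular pattern avoiders]{On the growth of inversion and ascent sequences avoiding a vincular pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vincular patterns in inversion and ascent sequences have mostly been enumerated one short pattern at a time. We classify their growth for patterns of every length. In both families we list all vincular patterns with the Stanley--Wilf property, and show that every other pattern has at least $(cn/\log^2n)^n$ avoiders. We also characterize the vincular patterns with factorial growth in inversion sequences. For patterns with distinct letters we determine the number of avoiders, in both families, up to a factor $C^n$. Between exponential and factorial growth lies an infinite hierarchy governed by iterated logarithms.
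\end{abstract}

\keywords{Vincular patterns; Inversion sequences; Ascent sequences; Stanley--Wilf property; Iterated logarithms}
\maketitle

\section{Introduction}

Pattern avoidance entered the study of ascent sequences with Duncan and Steingr\'imsson~\cite{ds}, and that of inversion sequences with Corteel, Martinez, Savage and Weselcouch~\cite{cor} and Mansour and Shattuck~\cite{mash}. Lin and Yan~\cite{ly} and Auli and Elizalde~\cite{ae} then examined the vincular patterns of length $3$, and Lin and Fu~\cite{lf} settled two conjectures on $\ul{12}0$. A companion conjecture of Baxter and Shattuck on permutations has just been proved by Beaton and Britt~\cite{bb}.

The counting sequences found in this work differ greatly in size. In inversion sequences, $\ul{02}1$ gives the semi-Baxter numbers, which grow exponentially, and $\ul{01}0$ gives the Fishburn numbers, which grow factorially. The patterns $0\ul{12}$ and $\ul{12}0$ give the Bell and powered Catalan numbers, which lie in between. Our aim is to read the size off the pattern, whatever its length. For permutations, the starting point is the theorem of Marcus and Tardos~\cite{mt}, formerly the Stanley--Wilf conjecture. Building on Claesson~\cite{cla}, Elizalde~\cite{el} raised the growth problem for vincular permutation patterns and proved that three consecutive underlined letters force factorial growth. The growth of ascent sequences avoiding short classical patterns is studied in~\cite{ds,cceg}.

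We first fix our terminology. A word $e_1\ldots e_n$ is an \emph{inversion sequence} if $0\le e_i<i$ for all $i$. It is an \emph{ascent sequence}~\cite{bcdk} if also $e_{i+1}\le\asc(e_1\ldots e_i)+1$, where $\asc$ counts ascents. These sets are $\I_n\supseteq\A_n$, and $F$ stands for either $\I$ or $\A$. The \emph{room} of a nonempty sequence $u$ is its length if $F=\I$, and $\asc(u)+1$ if $F=\A$; the empty sequence has room $0$. All letters of $u$ are less than its room, and the next entry may be any letter up to the room.

A \emph{(vincular) pattern}~\cite{bs} is a word, possibly with repeated letters, in which some pairs of neighbouring entries are underlined. These pairs are its \emph{bonds}. An occurrence is an order isomorphic subword in which bonded entries are adjacent, and $F_n(p)$ is the set of members of $F_n$ with no occurrence of $p$. The smaller and larger of two neighbouring letters are their \emph{bottom} and \emph{top}. A pattern with distinct letters is \emph{plain} if it has no bond. It is \emph{spanning} if it has exactly one bond and this joins its least and greatest letters. For permutations, Hardarson singled out these two kinds as the only candidates for exponential growth (see~\cite{st}).

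The sum $p\oplus q$ of two patterns or words is $p$ followed by a copy of $q$ shifted above $p$, with no bond between them. Every pattern is uniquely a sum of indecomposable \emph{components}. Throughout, $n$ is large, and $c,C$ are positive constants that depend only on the pattern and may change from line to line. We write $\ell_1=\log n$ and $\ell_{j+1}=\log\ell_j$.

\begin{theorem}\label{thm:exp}
Let $p$ be any vincular pattern, and let $\pi$ denote a plain or empty pattern.
\begin{itemize}
\item[(a)] $|\I_n(p)|\le C^n$ if and only if $p$ is plain, spanning, $0\ul{01}$ or of the form $00\oplus\pi$.
\item[(b)] $|\A_n(p)|\le C^n$ if and only if $p$ is listed in \textup{(a)}, or $p=0\ul{10}$, or $p=b\oplus\pi$ with
$$b\in\{\ul{01},\ \ul{01}0,\ \ul{01}1,\ 010,\ 011,\ 101,\ 0101\}.$$
\end{itemize}
Every pattern not listed for $F$ satisfies $|F_n(p)|\ge(cn/\log^2n)^n$.
\end{theorem}

Call an entry of a pattern \emph{outer} if it is at most the bottom of some bond or at least the top of some bond. A pattern is \emph{tame} if it satisfies the following conditions, and \emph{wild} otherwise.
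\begin{itemize}
\item[(T1)] The bonds are pairwise disjoint, and every bottom of a bond is less than every top of a bond.
\item[(T2)] If there are both ascending and descending bonds, then the letters are distinct, and all bonds of one direction have smaller bottoms and smaller tops than all bonds of the other.
\item[(T3)] Each repeated letter occurs exactly twice and is not outer, and all first copies of such letters precede all second copies. The outer entries either all precede every second copy, or all follow every first copy.
\end{itemize}
Thus $\ul{12}0$, $\ul{02}\,\ul{13}$ and $1\ul{02}1$ are tame, while $\ul{012}$, $\ul{01}0$ and $\ul{03}\,\ul{21}$ are wild.

\begin{theorem}\label{thm:fac}
For any vincular pattern $p$, we have $|\I_n(p)|\ge c^nn!$ if and only if $p$ has a wild component, not counting a first component equal to $0\ul{01}$. Otherwise $|\I_n(p)|\le(Cn/\ell_{3k})^n$, where $k$ is the number of components. If $p$ has distinct letters, the same holds for $\A_n(p)$.
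\end{theorem}

Now let $p$ have distinct letters and only tame components. Let $X_1,\ldots,X_s$ be, from left to right, the components that have a bond. Give $X_t$ the \emph{weight}
$$
\omega_t=\begin{cases}1&\text{if $F=\A$ and $X_t$ has no descending bond,}\\2&\text{otherwise,}\end{cases}
$$
with one exception. If $X_1$ is spanning and is the first component of $p$, put $\omega_1=0$ when $F=\A$ and $X_1=\ul{01}$, and $\omega_1=1$ in all other cases.

\begin{theorem}\label{thm:mid}
Let $p$ have distinct letters and only tame components, and suppose that it is not listed for $F$ in Theorem~\ref{thm:exp}. Then
$$
|F_n(p)|^{1/n}=\Theta\!\left(\frac{n}{(\ell_r)^{3-\omega_s}}\right),
\qquad r=1+\omega_1+\cdots+\omega_{s-1}.
$$
\end{theorem}

\begin{example}\label{ex}
Here are some orders of $|F_n(p)|^{1/n}$.
$$
\begin{array}{l|c|c}
p&F=\I&F=\A\\\hline
\ul{12}0&n/\log n&n/\log^2n\\
\ul{01}\,\ul{23}\,\ul{45}\cdots\quad(s\ge2\text{ bonds})&n/\ell_{2s-2}&n/\ell_{s-1}^2\\
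0\,\ul{12}\,\ul{34}\cdots\quad(s\ge1\text{ bonds})&n/\ell_{2s-1}&n/\ell_s^2
\end{array}
$$
So every iterated logarithm occurs in both families. Moreover, the $\ul{12}0$-avoiding ascent sequences of~\cite{lf} have the slowest superexponential growth that Theorem~\ref{thm:exp} permits.
\end{example}

The following observation will be used often.
\begin{itemize}
\item[(J)] If an occurrence of an indecomposable pattern in $u\oplus w$ meets both summands, then the \emph{junction}, formed by the last entry of $u$ and the first entry of $w$, is one of its bonds.
\end{itemize}

Sections~\ref{sec:exp}, \ref{sec:fac} and~\ref{sec:mid} prove the three theorems in turn. The last section describes what remains open, in the form of two conjectures.

\section{On exponential growth}\label{sec:exp}

The Marcus--Tardos theorem states that at most $C^m$ permutations of length $m$ avoid a given plain pattern. We begin with the version of it that we need.

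\begin{lemma}\label{lem:word}
If $p$ is plain or spanning, then at most $C^m\binom{M+m}{m}$ words of length $m$ on the alphabet $[0,M)$ avoid $p$.
\end{lemma}

\begin{proof}
If $p$ is a bare bond, its avoiders are monotone. Otherwise, form $p'$ by replacing each unbonded entry of $p$ with a decreasing triple of consecutive letters. Then $p'$ is of the same kind as $p$. Standardize a word $w$ to a permutation, breaking ties increasingly from left to right. An inversion of this permutation comes from two different letters of $w$. Hence an occurrence of $p'$ yields an occurrence of $p$ in $w$, on keeping the bond, if any, and the middle of each triple. A word is determined by its standardization and its multiset of letters, so it suffices to bound the avoiding permutations by $C^m$. This settles the plain case.

Let $p$ be spanning. By reversal we may assume that its bond ascends. Let $p_-$ and $p_+$ be the plain patterns left after deleting the top and the bottom of the bond, respectively. By the Marcus--Tardos theorem, for some $k$ there is a permutation $\tau$ of length $k$ that is not of the form $\alpha\beta^{-1}$ with $\alpha$ avoiding $p_-$ and $\beta$ avoiding $p_+$.

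In a $p$-avoiding permutation of $1,\ldots,m$, let $f(v)$ be the nearest smaller letter to the left of $v$, or $0$ if there is none. The permutation is recovered by inserting $1,2,\ldots$ in turn, placing $v$ directly after $f(v)$, or in front if $f(v)=0$. We claim that $f(1)\ldots f(m)$ avoids the plain pattern made of a new greatest letter, then $\tau$, then a new least letter. The plain case then finishes the proof.

An occurrence gives $v_0<v_1<\cdots<v_k$ such that the letters $a_i=f(v_i)$, $1\le i\le k$, form $\tau$ and satisfy $0<a_i<f(v_0)<v_0$. Thus every $a_i$ is less than every $v_j$. In the factor of the permutation running from $a_i$ to $v_i$, all entries but the first are at least $v_i$. It contains no other $a_j$, so these $k$ factors are disjoint. Read from left to right, their first entries form a permutation $\alpha$ and their last entries a permutation $\beta$, with $\tau=\alpha\beta^{-1}$. So $\alpha$ contains $p_-$ or $\beta$ contains $p_+$. In either case, take the entry that plays the surviving end of the bond, and replace it by the first two entries of its factor. This gives an occurrence of $p$, a contradiction.
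\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:exp}}]
\emph{The listed patterns.} Lemma~\ref{lem:word} handles plain and spanning patterns, and $|\I_n(0\ul{01})|=2^{n-1}$ by~\cite{ly}. Recall that in a \emph{restricted growth function} the letters make their first appearances in the order $0,1,2,\ldots$. The $0101$-avoiding ascent sequences are restricted growth functions counted by the Catalan numbers~\cite{ds}. By induction on the length, the following are also restricted growth functions:
\begin{itemize}
\item ascent sequences avoiding $\ul{01}0$, and those avoiding $0\ul{10}$, which are weakly increasing;
\item ascent sequences avoiding $\ul{01}1$, whose positive letters are distinct;
\item inversion sequences avoiding $00$, which are $012\ldots$.
\end{itemize}
Each class has at most $4^n$ members of length $n$.

It remains to treat $b\oplus\pi$ with $\pi$ nonempty, for $b\in\{0101,\ul{01}0,\ul{01}1\}$ in $\A$ and $b=00$ in $\I$, since the other listed $b$ are contained in these. Let $u$ be the longest $b$-avoiding prefix of $e\in F_n(b\oplus\pi)$, and put $k=\max u$. The next entry, if any, completes a copy of $b$ with letters at most $k$. So the later entries exceeding $k$ avoid $\pi$. By the descriptions above, any later subword $xy$ with $x<y\le k$ completes a copy of $b$ with letters at most $y$. So the later entries not exceeding $k$ avoid $01\oplus\pi$. Lemma~\ref{lem:word} now leaves at most $C^n$ choices for $e$.

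\emph{The other patterns.} Put $M=\lfloor n/\log n\rfloor$ and $h=\lceil\log n\rceil$. A \emph{run} is a strictly monotone word of length $h$. Consider the following families of ascent sequences, cut off at length $n$. Each of the first three has two versions, with all runs $R_j$ increasing or all decreasing.
\begin{itemize}
\item[(F1)] $(01)^M0\,R_1\,0\,R_2\,0\cdots$, with runs on $[1,M)$.
\item[(F2)] $012\cdots M\,R_1\,M\,R_2\,M\cdots$, with runs on $[1,M)$.
\item[(F3)] $012\cdots M\,R_1\,(M+1)\,R_2\,(M+2)\cdots$, with runs on the even letters below $M$.
\item[(F4)] $u\,z\,R_1R_2\cdots$, where $u=(01)^{2M}$ or $u=(012\cdots(2M))^2$, and $z=\max u+1$. Each run is increasing and consists of unused letters not exceeding the current room.
\end{itemize}
In (F4), at least $2M$ letters are available for $R_1$, and each run lowers this number by at most one. There are at most $M+1$ runs. Hence in every family each run has at least $(M/3h)^h$ choices, and all but $O(n/\log n)$ entries lie in complete runs. Every family thus has at least $(cn/\log^2n)^n$ members. We show that a pattern $p$ occurring in some member of each version of each family is listed in (b).

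By the second version of (F4), no bond of $p$ joins equal letters, and $p$ does not contain $\ul{010}$. By (F1), the bottom of every bond is the least letter of $p$.

Suppose that $p$ has distinct letters. By (F2), each bond either has the greatest letter as its top, or is an ascent realized in the initial factor $01\cdots M$. In the latter case $p$ begins with this bond, which is $\ul{01}$. Two bonds would share the least letter, as a descent followed by an ascent, and that ascent would satisfy neither alternative. So $p$ is plain, spanning or $\ul{01}\oplus\pi$.

Suppose that $p$ has a repeated letter. Take an occurrence in the first version of (F4), and let $b$ be its part in $u$. The rest has distinct larger letters and no internal bond. If the bond $1z$ is used, then $b$ is constant, and we add $z$ to $b$. In either case $p=b\oplus\pi$, where $b$ has at most two different letters. By the second version of (F4), the underlying word of $b$ is $00$, $001$, $010$, $011$, $101$ or $0101$. The decreasing version of (F3) avoids $1\ul{01}$ and $\ul{01}01$, and the increasing version avoids $\ul{10}1$. Hence $b$ has no bond or is one of $\ul{01}0$, $\ul{01}1$, $0\ul{01}$, $0\ul{10}$. Finally, the decreasing and increasing versions of (F2) avoid $0\ul{01}2$ and $0\ul{10}2$, respectively. This proves (b).

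For inversion sequences we add two families. The $M^{n-M}$ sequences made of $0^M$ followed by distinct positive letters avoid $010$, $011$ and $101$. The sequences $0^MM\,R_1\,M\,R_2\,M\cdots$, with decreasing runs on $[1,M)$, avoid $\ul{01}2$. Only the list in (a) survives.
\end{proof}

\section{On factorial growth}\label{sec:fac}

\subsection{Wild components}
We build sequences from the following \emph{schemes}. Each is a word, depending on $t\ge1$, over an ordered set of \emph{bands}, one of which is marked.
\begin{itemize}
\item[(S1)] $(21)^{2t}$, with band $1$ marked.
\item[(S2)] $(12)^{2t+1}$, with either band marked.
\item[(S3)] $(12345)^{2t}$ or $(15432)^{2t}15$, with band $3$ marked.
\item[(S4)] $D_1U_1(BD_1U_1)^t(BD_2U_2)^t$ or its reversal, with $B$ marked, under any of the four orders in which $D_1,D_2<B<U_1,U_2$.
\end{itemize}
A \emph{stage} is obtained by replacing the symbols with letters forming an interval, lower bands receiving smaller letters. Exactly $t$ letters of the marked band occur twice, with all first copies before all second copies, and every other letter occurs once. In (S2) and (S3), the first entry must be less, and the last entry greater, than all the others. A \emph{tower} is a sum of stages of one scheme, with arbitrary parameters $t$.

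\begin{lemma}\label{lem:wild}
A wild indecomposable pattern is avoided by all towers of some scheme.
\end{lemma}

\begin{proof}
Let an indecomposable $X\ne\ul{01}$ occur in a tower of each scheme. We show that it is tame. Towers of (S1) are alternating, so they avoid $\ul{012}$ and $\ul{210}$. In towers of (S3), any three consecutive letters are distinct. Those of the first kind avoid $\ul{021}$ and $\ul{102}$, and those of the second kind avoid $\ul{120}$ and $\ul{201}$. Hence the bonds of $X$ are disjoint. A junction in (S2) or (S3), used as a bond, would therefore be a whole component. By (J), $X$ occurs in a single stage of each of these schemes.

In (S2), bottoms lie in band $1$ and tops in band $2$, which gives (T1). The two markings show that repeated letters lie below all tops and above all bottoms. This gives the first sentence of (T3).

Suppose that $X$ has bonds of both directions. In the first kind of (S3), descents go from band $5$ to band $1$, and ascents go from a band $j$ to $j+1$. By (T1), the cases $j=1$ and $j=4$ cannot both be used. So all ascents have smaller tops than all descents, or all ascents have greater bottoms than all descents. The second kind gives the same statement with the directions exchanged. Together these give the inequalities in (T2). A repeated letter would lie in band $3$ and force $j\in\{2,3\}$. The ascents would then have both smaller tops and greater bottoms, a contradiction. So (T2) holds.

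Finally, suppose that an outer entry $x$ precedes a first copy and an outer entry $z$ follows a second copy. All bonds have the same direction. We treat ascents; for descents, reverse the stages and note that no junction is a descent. In (S4), no repeated letter lies between the bottom and top of a junction. So $X$ lies in one stage, with $x$ in $D_1\cup U_1$ and $z$ in $D_2\cup U_2$. If $x$ and $z$ are on the same side of the repeated letters, one order of the bands contradicts their order in $X$.

Otherwise let $y$ be the top of the bond with the greatest bottom. If $x$ is above the repeated letters and $z$ below, take $D_1<D_2$. The greatest bottom is at least $z$, so $y\in U_2$, while $x\in U_1$. If $x$ is below and $z$ above, take $D_2<D_1$. Then likewise $y\in U_1$ and $z\in U_2$. In both cases one order of $U_1,U_2$ gives a contradiction. Thus (T3) holds.
\end{proof}

\begin{proof}[{\bf Proof of the lower bounds in Theorem~\ref{thm:fac}}]
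Define the \emph{slack} of a sequence as its room minus the number of letters allotted so far. For $F=\I$, a stage uses at most $12t$ letters and raises the slack by $t$. Start from a word with slack at least $12$, and repeatedly add a stage as a new summand, with $t=\lfloor\text{slack}/12\rfloor$. The result is an inversion sequence, and the parameters $t_j$ grow geometrically. A stage of length $m_j$ has at least $(ct_j)^{m_j}$ choices. If the total length is $n$, then $\sum_jm_j\log(n/t_j)=O(n)$, so we obtain at least $c^nn!$ sequences. Successive total lengths have bounded ratio, and $|F_n(p)|/n!$ is nonincreasing, as deleting the last entry shows. So it suffices to make these sequences avoid $p$.

Let $X$ be the wild component. Start from $0^{13}$ and use the scheme given by Lemma~\ref{lem:wild}. An occurrence of $X$ must use at least two zeros: a single zero would be the last one by (J), and could be replaced by the last entry of an extra stage. So we are done unless $X$ is the first component and begins with two copies of its least letter.

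If $X$ contains $000$ or $\ul{00}$, start instead from the sum of six copies of $0101$. If it contains $\ul{012}$, use $0^{13}$ and (S1). Otherwise, (J) shows that $X$ has exactly two zeros, the second being the bottom of an ascending bond. Now use $0^{13}$ and (S2) with band $2$ marked. The only ascent whose bottom is a repeated letter is the first junction, and all later entries exceed its top. An occurrence therefore forces $X=0\ul{01}$, which was excluded.

For $F=\A$ and distinct letters, the proof of Lemma~\ref{lem:wild} uses only the order of the bands and the extreme first and last entries in (S1)--(S3). So we may replace $t$ by $5t$ in the scheme and fill each band freely from $t$ letters, keeping separate letters for the extreme entries. Such a stage is allotted at most $5t+2$ letters and has at least $10t-1$ ascents, so the same count applies. If $X$ contains $\ul{012}$ or $\ul{210}$, use (S1) after $(01)^{13}0$; the whole sequence is alternating. Otherwise start from $(01)^{13}$. A wild $X$ has at least three letters, so it does not lie within this prefix. By (J), an occurrence meeting the prefix uses the final $1$ bonded to the next entry. It cannot use a $0$, for then $X$ would decompose or contain $\ul{012}$. As before, it would give an occurrence in a tower.
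\end{proof}

\subsection{Tame components}
Call a word \emph{$(Y,S)$-free} if it has no occurrence of $Y$ in which all letters are at least $S$. The upper bounds rest on two estimates.

\begin{lemma}\label{lem:key}
Let $Y$ be tame with distinct letters. Let $m\le n$, $\sqrt n\le M\le2n$ and $1\le S\le M/2$, and put $L=\log(M/S)$. At most $C^n(M/L)^m$ words of length $m$ on $[0,M)$ are $(Y,S)$-free. If $Y$ has no descending bond, at most $C^n(M/L)^me^{-cLa}$ of them have $a$ or more ascents.
\end{lemma}

\begin{lemma}\label{lem:rep}
Let $Y$ be any tame pattern, let $S\ge1$, and suppose that $L=\log(n/S)$ is sufficiently large. At most $(Cn/\sqrt{\log L})^n$ members of $\I_n$ are $(Y,S)$-free.
\end{lemma}

\begin{proof}[{\bf Proof of the upper bound in Theorem~\ref{thm:fac}}]
Let $q_j$ be the sum of the first $j$ components. We show that
$$|\I_n(q_j)|\le\bigl(Cn/\sqrt{\ell_{3j-1}}\bigr)^n.$$
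For $j=1$, use Lemma~\ref{lem:rep} with $S=1$, or Theorem~\ref{thm:exp} if $q_1=0\ul{01}$. For the step, let $q_{j+1}=q_j\oplus Y$ and $S=\lfloor n/\sqrt{\ell_{3j}}\rfloor$. By induction, the proportion of $\I_n$ whose first $S$ entries avoid $q_j$ is at most $\exp(-cn\sqrt{\ell_{3j}})$. Every other avoider of $q_{j+1}$ is $(Y,S)$-free, since letters at least $S$ occur only after position $S$. Now apply Lemma~\ref{lem:rep}, with $\log L\sim\ell_{3j+2}$.
\end{proof}

Both lemmas use the box theorem of Erd\H{o}s~\cite{er}: for fixed $k$ and $t$ there is $0<\eta<1/2$ such that a subset of $\{1,\ldots,N\}^k$ containing no product of $k$ sets of size $t$ has $O(N^{k-2\eta})$ elements. We call such a product a \emph{box}, with $t$ the length of $Y$. Put $N=\lfloor n^{1/5}\rfloor$. Divide the positions into at most $N$ intervals of length at most $2n/N$, called \emph{columns}. Divide the alphabet into $N$ nearly equal intervals, called \emph{rows}.

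\begin{proof}[{\bf Proof of Lemma~\ref{lem:key}}]
By reversal, we may assume that $Y$ has no descending bond, or that it has both kinds and the ascending ones are the lower in (T2). A \emph{gadget} in a word is a pair of equal entries or the following:
\begin{itemize}
\item in the first case, an ascent;
\item in the second case, an ascent $xy$ and a descent $y'x'$ with $x\le x'<y\le y'$, which may share an entry.
\end{itemize}

A word without gadgets has distinct letters and can be built from single letters by direct and skew sums. In the first case it is decreasing. In the second, let $x$ be its least letter. If $x$ is last, the word is a skew sum. Otherwise let $y$ follow $x$. No descent goes from a letter at least $y$ to a letter below $y$, so the word is a direct sum. Now apply induction to the two factors. Encoding the construction by a binary tree with signs, we see that there are at most $(8M)^\nu/\nu!$ such words of length $\nu$.

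Take a $(Y,S)$-free word. Cut each column greedily, from left to right, into shortest \emph{segments} containing a gadget, and a remainder without one. Choose a gadget in each segment; it includes the last entry of the segment. Its \emph{shape} records which of its $k\le4$ entries play which roles. It is \emph{generic} if these entries are at least $S$ and lie in $k$ different rows. In that case its \emph{address} is its column followed by its rows in increasing order.

For each shape, the addresses contain no box $J_0\times J_1\times\cdots\times J_k$. Indeed, such a box would have $J_1<\cdots<J_k$. In $Y$, the ascent bottoms, descent bottoms, ascent tops and descent tops come in this order of size. So we can assign strictly increasing rows from $J_1\cup\cdots\cup J_k$ to the letters of $Y$, each end of a bond going to the set for the corresponding entry of the gadget. Assign increasing columns from $J_0$ to the bonds and unbonded entries of $Y$. The box provides a gadget realizing each of them in its column and rows. Together they form $Y$, a contradiction.

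Call a column \emph{crowded} if it has more than $N^{k-\eta}$ addresses of some shape with $k$ entries. By the box theorem, crowded columns hold $O(nN^{-\eta})$ entries. There are at most $C^n$ ways to specify all of the following: the sets of addresses, the entries in crowded columns, the segments, and the positions and shapes of the chosen gadgets.

Suppose that the other columns have $m'$ entries and $d$ chosen gadgets. Each of these gadgets is either not generic or has a specified address. So its letters can be chosen in at most
$$CM^k(S/M+N^{-\eta})\le CM^ke^{-2\gamma L}$$
ways, where $\gamma>0$ is a constant; here we use $L\le\log2n$. The remaining entries form at most $4d+N$ factors without gadgets. Counting each gadget entry as a piece of length one, we have at most $P=8d+N$ pieces. Their lengths $\nu_i$ satisfy
$$
\prod_i\frac1{\nu_i!}\le\frac{P^{m'}}{m'!}\le\Bigl(\frac8{\gamma L}\Bigr)^{m'}e^{\gamma LP/8}.
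$$
Hence at most $C^n(M/L)^me^{-\gamma Ld}$ words have a given value of $d$. Summing over $d$ gives the first assertion. If $Y$ has no descending bond, a segment contains at most one ascent and a remainder contains none. So the word has at most $2d+O(nN^{-\eta})$ ascents, which gives the second assertion.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:rep}}]
By Lemma~\ref{lem:key}, we may assume that $Y$ has a repeated letter. We treat the case in which no bond descends and the outer entries precede every second copy. In the other cases, replace ascents by descents, or the first entry of a pair by the second, in what follows.

Put $K=\lfloor\sqrt L\rfloor$ and $\lambda=\sqrt{\log K}$. Divide the positions into \emph{windows} of length $K$, the last possibly shorter, and let the columns be unions of windows. An entry $v$ is \emph{covered} if its window contains an ascent $xy$ with $x<v<y$. We bound three classes of sequences, each by $(Cn/\lambda)^n$.

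\emph{Fewer than $n/\lambda$ entries repeat an earlier letter.} An entry carrying a new letter then has at most $n/\lambda+1$ choices. The count is at most $C^n(n/\lambda)^n\lambda^{n/\lambda}$, as required.

\emph{At least $n/(4\lambda)$ entries are uncovered.} The uncovered entries of a window form a word avoiding $\ul{02}1$. For if $x<y$ are consecutive in that word and an uncovered letter $v$ lies between them in size, the window rises past $v$ without visiting it, and so covers it. By Lemma~\ref{lem:word}, $\nu$ uncovered entries in given positions of a window have at most $(Cn)^\nu/\nu!$ choices. There are at most $2n/K$ windows. With $b\ge n/(4\lambda)$ uncovered entries in all, the count is therefore at most
$$(Cn)^n\frac{(2n/K)^b}{b!}\le(Cn)^n(8e\lambda/K)^b\le(Cn)^ne^{-\lambda n/8}.$$

\emph{The remaining $(Y,S)$-free sequences.} These have at least $n/(2\lambda)$ disjoint pairs of equal entries, and at least $n/(4\lambda)$ of the pairs have a covered first entry. A gadget now consists of such a pair and an ascent covering its first entry. It meets at most two windows, so we can greedily choose $d=\lceil n/(8\lambda K)\rceil$ disjoint gadgets. A gadget is generic if its three letters are at least $S$ and lie in different rows, and its equal entries lie in different columns. Its address lists these two columns and three rows, each in increasing order.

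The addresses contain no box $J_0\times J_0'\times J_1\times J_2\times J_3$. Otherwise, cut $Y$ just before its earliest second copy. Assign increasing columns from $J_0$ before the cut and from $J_0'$ after it, giving each bond a single column. Assign increasing rows from $J_1$ to the low outer letters, from $J_3$ to the high outer letters, and from $J_2$ to the others. By (T1) and (T3), each bond, each repeated pair and each remaining entry is realized by a gadget. This produces $Y$.

The set of addresses has at most $C^n$ choices. Given it, the box theorem leaves at most
$$T=CKn^5(S/n+N^{-\eta})\le CKn^5e^{-cL}$$
possibilities for the positions and letters of a gadget, generic or not. The count is thus at most
$$
C^n\frac{T^d}{d!}\,n^{n-4d}\le(Cn)^n\bigl(C\lambda K^2e^{-cL}\bigr)^d\le(Cn)^ne^{-cn\sqrt L/\lambda}.\qedhere
$$
\end{proof}

\section{On intermediate growth}\label{sec:mid}

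In this section $p$ is as in Theorem~\ref{thm:mid}. Put $y_t=\omega_1+\cdots+\omega_t$, so that $y_0=0$ and $r=y_{s-1}+1$.

\subsection{The upper bound}
Put $m_0=2$ and $m_j=\lfloor n/\sqrt{\ell_j}\rfloor$ for $j\ge1$. Say that $q$ is \emph{forced at level $y$} if all but $n!\exp(-cn\sqrt{\ell_{y+1}})$ members of $F_n$ have a prefix that contains $q$, has length at most $m_{y+1}$, and has room at most $m_y$.

The empty pattern is forced at level $0$. So is $\ul{01}$ when $F=\A$, since the exceptions begin with $0^{m_1}$. A spanning pattern is forced at level $1$: by Lemma~\ref{lem:word}, at most $C^nn!/m_1!$ sequences avoid it in their first $m_1$ entries.

\begin{lemma}\label{lem:force}
Let $q$ be forced at level $y$, and let $Y$ be tame with distinct letters. Then $q\oplus Y$ is forced at level $y+2$. If $F=\A$ and $Y$ has no descending bond, it is forced at level $y+1$.
\end{lemma}

\begin{proof}
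Let $k\le m_{y+1}$ be the length of a prefix containing $q$ as in the definition, and put $S=m_y$. In both uses of Lemma~\ref{lem:key} below, $L=\Theta(\ell_{y+1})$. Sums over prefix lengths are absorbed in $C^n$.

Take $M=m_{y+2}$. If the first $M$ entries avoid $q\oplus Y$, then $e_{k+1}\ldots e_M$ is $(Y,S)$-free. The number of such sequences is at most
$$C^nM^k(M/L)^{M-k}\,\frac{n!}{M!}\le n!\exp(-cn\sqrt{\ell_{y+2}}).$$
This proves the first assertion.

For the second, take $M=m_{y+1}$. The proportion of $\I_n$ whose first $m_{y+2}$ entries are all below $M$ is at most $\exp(-cn\sqrt{\ell_{y+2}})$. Every other ascent sequence has a prefix of length $\tau\le m_{y+2}$ with room exactly $M$. The word $e_{k+1}\ldots e_\tau$ has letters below $M$ and at least $M/2$ ascents. If the prefix avoids $q\oplus Y$, this word is $(Y,S)$-free. As $M^\tau/\tau!\le e^M$, the number of such sequences is at most
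$$C^nM^\tau e^{-cLM}\frac{n!}{\tau!}\le n!\exp(-cn\sqrt{\ell_{y+1}}).\qedhere$$
\end{proof}

\begin{proof}[{\bf Proof of the upper bound in Theorem~\ref{thm:mid}}]
We shall twice use the inequality
\begin{equation}\label{eq:max}
x^ne^{-\theta x}\le(n/\theta)^n\qquad(x,\theta>0).
\end{equation}

First let $p=X_1\oplus\pi$, with $X_1$ spanning and $\pi$ plain. At most $C^n$ sequences avoid $X_1$. For any other avoider of $p$, let $k$ be the length of the shortest prefix containing $X_1$; this prefix has at most $C^n$ choices. Put $M=\max(k,\lceil n/\ell_1^2\rceil)$. The later entries that are at least $M$ avoid $\pi$, so their positions and letters have at most $C^n$ choices. Replace them by $0$ and add $1$ to the other later entries. The resulting word is $(p,1)$-free, and $p$ is tame. Lemma~\ref{lem:key} bounds the count by $C^n(M/\ell_1)^{n-k}$. This is at most $(Cn/\ell_1^2)^n$, trivially if $M>k$, and by~\eqref{eq:max} with $\theta=\ell_1/2$ if $M=k$.

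In all other cases write $p=Y_1\oplus\cdots\oplus Y_s$. Here $Y_t$ consists of $X_t$ and the plain components directly before it, and $Y_s$ also includes those after it. Each $Y_t$ is tame. By Lemma~\ref{lem:force} and the remarks preceding it, $Y_1\oplus\cdots\oplus Y_{s-1}$ is forced at level $r-1$. The exceptional sequences number fewer than $(n/\ell_r^2)^n$. Every other avoider consists of a prefix of length $k\le m_r$ and room at most $S=m_{r-1}$, followed by a $(Y_s,S)$-free word. Lemma~\ref{lem:key} with $M=n$ bounds their number by
$$C^nn^k(n/\ell_r)^{n-k}\le(Cn/\ell_r)^n.$$
This is the claim for $\omega_s=2$.

If $\omega_s=1$, then $F=\A$ and $Y_s$ has no descending bond. Let $M$ be the room of the whole sequence. We may assume that $M\ge n/\ell_r^2$, as at most $M^n$ sequences have room $M$. The suffix then has at least $M/2$ ascents, and $L=\Theta(\ell_r)$. So the count is at most $(CM/\ell_r)^ne^{-c\ell_rM}$, which is at most $(Cn/\ell_r^2)^n$ by~\eqref{eq:max}.
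\end{proof}

\subsection{The lower bound}
We use one phase for each $X_t$. In that phase, long monotone runs separated by small letters prevent a bond of $X_t$ from occurring above the earlier components.

\begin{proof}[{\bf Proof of the lower bound in Theorem~\ref{thm:mid}}]
If $p=X_1\oplus\pi$ with $X_1$ spanning, apply Theorem~\ref{thm:exp}. If $\omega_1=0$, remove $X_1$ from the list $X_1,\ldots,X_s$ and renumber, leaving $p$ unchanged. Let $q_t$ be the initial part of $p$ ending with $X_t$, and put $M_y=\lfloor n/\ell_y^3\rfloor$ for $y\ge1$. After phase $t$ the sequence will avoid $q_t$. For $t<s$, it will also satisfy
\begin{equation}\label{eq:inv}
\text{all letters are below $M_{y_t}$, and the room is at least $3M_{y_t}$.}
\end{equation}

In phase $t$, put $y=y_{t-1}$ and $h=\lceil\ell_{y+1}\rceil$. The phase contains $J$ runs of length $h$, with $J$ fixed below. They increase if $X_t$ has a descending bond, and decrease otherwise. A step against the direction of the runs is \emph{contrary}, so $X_t$ has a contrary bond. Put $g=1$ if $F=\A$ and the runs decrease, and $g=h$ otherwise. Each run, with its separating letters, will add at least $g$ to the room.

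\emph{The first phase.} Suppose for now that $X_1$ is not a spanning first component. Begin with $(01)^{8h}$ and add summands numbered $k=1,2,\ldots$. The $k$th is allotted the next $2^kh+2$ letters, with least letter $a$ and greatest letter $z$. It contains $2^{k+5}h/g$ arbitrary runs $R$ on the letters strictly between $a$ and $z$, and reads
$$aRz\;aRz\cdots aRz\qquad\text{or}\qquad az\;Raz\cdots Raz$$
for increasing or decreasing runs, respectively. Its letters are below $2^{k+2}h$, which the room already permits. Stop after $J$ runs in all. The letters are then below $gJ/4$, and the room is at least $gJ$.

If $X_1$ is not the first component of $p$, replace every $a$ by $0$. All contrary steps now have bottom $0$, so $q_1$ is avoided. If $X_1$ is the first component, it is not spanning. By (T1) and (T2) it has a contrary bond that does not join its extreme letters, so it occurs in no single summand. A junction goes from a greatest letter to a least letter, so as a bond it would be a whole component. By (J), $q_1$ is again avoided.

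\emph{Later phases.} Let $u$ be the sequence so far, and put $M=M_y$. Append
$$R_1x_1R_2x_2\cdots R_Jx_J,$$
where $x_j\in[M,2M)$ and $R_j$ is a run on $[2M,\,3M+g(j-1)/4)$. Since $u$ avoids $q_{t-1}$, any occurrence of $q_{t-1}$ ends in the new part. By (J), its last component $X_{t-1}$ lies in the new part or uses the junction as a bond. Either way it includes a letter of a run. An occurrence of $X_t$ after and above it would consist of letters of runs. Two adjacent letters of this kind never form a contrary step, so $q_t$ is avoided.

\emph{A spanning first component.} Here $y_1=1$, and we replace the first phase by a single word. For $F=\I$ take $0^{3M_1}$. For $F=\A$ and $X_1\ne\ul{10}$ take $(01)^{3M_1}$. Both avoid $X_1$ and satisfy~\eqref{eq:inv}. For $F=\A$ and $X_1=\ul{10}$ take $012\cdots(3M_1-1)$. Its letters are too large for~\eqref{eq:inv}, but the second phase still avoids $q_2$, because every descent ends in the new part and has top at least $2M_1$. The first run adds one less to the room, which affects none of the estimates.

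\emph{Counting.} In any phase the $j$th run is chosen from at least $\max(h,cgj)$ letters, so it has at least $(cgj/h)^h$ choices. The first phase has $O(n/\log n)$ fixed entries, and in later phases $(M/n)^J\ge e^{-Cn}$. Hence a phase of length $m$ has at least
\begin{equation}\label{eq:phase}
e^{-Cn}\,n^m\Bigl(\frac{gJ}{hn}\Bigr)^{hJ}
\end{equation}
choices.

For $t<s$ take $J=\lceil3M_{y_t}/g\rceil$. Then~\eqref{eq:inv} holds, since the letters are below $gJ/4+o(M_{y_t})$ and the room is at least $gJ$. Here $y_t=y+2$ if $g=h$, and $y_t=y+1$ if $g=1$. In both cases $gJ/(hn)\ge h^{-4}$ and $hJ=O(n/\log^3h)$. So the phase has length $m=o(n)$ and at least $e^{-Cn}n^m$ choices. The same holds for the single words used for a spanning first component.

For $t=s$, continue until the length reaches $n$. Discarding the $O(h)$ surplus entries loses a factor $e^{o(n)}$. Now $hJ\sim n$, so~\eqref{eq:phase} gives at least $(cng/h^2)^n$ avoiders of $p$ in all. Since $h=\lceil\ell_r\rceil$ and $g/h^2=h^{\omega_s-3}$, the proof is complete.
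\end{proof}

\begin{corollary}
Let $p$ be any vincular pattern that has only tame components and is not listed for $F$ in Theorem~\ref{thm:exp}. Then $|F_n(p)|$ is not P-recursive.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:exp} and~\ref{thm:fac}, $\sum_n|F_n(p)|x^n/n!$ is an entire function of infinite order. Entire solutions of linear differential equations with polynomial coefficients have finite order.
\end{proof}

\section{Two growth conjectures}

For patterns with repeated letters, two questions remain. We have bounded the intermediate growth without determining it, and we have not characterized factorial growth in ascent sequences. The criterion of Theorem~\ref{thm:fac} does not carry over: $1\ul{01}$ is wild, yet $|\A_n(1\ul{01})|=|\A_n(\ul{12}0)|$ by~\cite{ly,lf}, and this is not factorial by Example~\ref{ex}. We nevertheless expect the same scale to govern all patterns.

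\begin{conjecture}
For every vincular pattern $p$ with at least two entries, either $|F_n(p)|\ge c^nn!$, or $\log(n!/|F_n(p)|)=\Theta(n\ell_j)$ for some $j\ge1$.
\end{conjecture}

Our estimates also leave open the analogue of the Stanley--Wilf limit.

\begin{conjecture}
In the setting of Theorem~\ref{thm:mid}, the sequence $|F_n(p)|^{1/n}(\ell_r)^{3-\omega_s}/n$ converges.
\end{conjecture}

\end{document}
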